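# Rényi and von Neumann entropies of descendant states at high level in critical systems with boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the entanglement of descendant states in unitary conformal field theories with boundaries, at any fixed relative block size $x$. For the identity tower we give one closed formula, valid for every level, central charge and integer Rényi index. For an arbitrary tower we determine the large-$N$ limit of the entropies of $L_{-1}^N\Phi$ and $L_{-N}\Phi$ for every real index $n>0$. This includes the von Neumann entropy and uses no analytic continuation in $n$. A high Virasoro mode adds the entropy of one qubit. The excess von Neumann entropy of $L_{-1}^N\Phi$ tends to $-x\log x-(1-x)\log(1-x)+x\log(g_b/g_a)$, where $g_a,g_b$ are the Affleck–Ludwig factors of the two edges. We work out the predictions for the Ising, three-state Potts and XX chains.

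## 1. Introduction

Entanglement gives direct access to the universal data of a critical one-dimensional system. For a block $A$ of length $\ell=xL$ in a chain of length $L$, it is usually measured by the Rényi entropies

$$S_n=\frac{1}{1-n}\log \mathrm{Tr}\,\rho_A^n ,$$

with $S_1$ the von Neumann entropy. Conformal field theory (CFT) determines them for the ground state [1] and, at integer $n$, expresses them as correlation functions for primary states [2].

Most states, however, are descendants. Pálmai [3] gave an algorithm for their integer-$n$ entropies. Taddia, Ortolani and Pálmai [4] extended it to open chains and obtained $S_2$ for $L_{-2}|0\rangle$ and $L_{-3}|0\rangle$ at any central charge $c$. Brehm and Broccoli [5] used computer algebra to reach all vacuum descendants up to level five, and some at level ten. The stress-tensor state was treated recursively in $n$ in Ref. [6]. For the von Neumann entropy of descendants, Chowdhury and David [7] found the first terms of the small-$x$ expansion. To our knowledge, its evaluation at finite $x$ has been confined to free fields [7, 8].

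One may expect simplifications at high level. A quasiparticle of short wavelength adds the entropy of a qubit,

$$s_n(x)=\frac{\log[x^n+(1-x)^n]}{1-n},\qquad s_1(x)=-x\log x-(1-x)\log(1-x),$$

as derived for free massive fields and certain spin-chain states [9] (see Ref. [10] for kinks). Zhang and Rajabpour [11] conjectured, from the first nine cases, that high derivatives of the free-boson current reproduce $s_2(x)$. A general interacting CFT has no quasiparticle basis on which to build such an argument.

In this paper we derive the high-level limit in any unitary CFT with discrete spectrum, for every tower and every real $n>0$; see Eqs. (9) and (10). When the two edges differ, the qubit formula is modified by their boundary entropies. We also extend the two identity-tower formulas of Ref. [4] to all levels and all integer $n$; see Eq. (6).

Section 2 contains the CFT results. Sections 3–5 apply them to three spin chains, and Section 6 concludes. The estimates are proved in the Appendices.

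## 2. Results from CFT

### 2.1 Open and periodic boundary conditions

We consider a unitary CFT with discrete spectrum on a strip, with $A=[0,\ell]$ and $0<x<1$. The conformal boundary conditions are $a$ on the left edge and $b$ on the right. Both are elementary, meaning that the identity is their only boundary operator of weight zero. Their Affleck–Ludwig factors [12] are $g_a$ and $g_b$.

After unfolding, a state is prepared on the unit disk, with $A$ the arc $|\arg z|<\pi x$ and $B$ its complement. The function

$$w(z)=\frac x2+\frac1{2\pi i}\log\frac{1-ze^{-i\pi x}}{1-ze^{i\pi x}},\qquad w'(z)=\frac{\sin\pi x}{\pi(1-2z\cos\pi x+z^2)} \tag{1}$$

maps the disk onto $0<\mathrm{Re}\,w<1/2$. It sends $B$ to $\mathrm{Re}\,w=0$, $A$ to $\mathrm{Re}\,w=1/2$, and the entangling point to $i\infty$. It satisfies

$$\sin(2\pi\,\mathrm{Re}\,w)=\pi(1-|z|^2)|w'|,\qquad |w'|\asymp e^{2\pi|\mathrm{Im}\,w|}. \tag{2}$$

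The first relation expresses the invariance of the hyperbolic metric, and the second follows from Eq. (1).

We use the standard regulator [13], which imposes a conformal boundary condition $e$ at $\mathrm{Im}\,w=W/2\pi$. Here $W=\log[(2L/\pi\epsilon)\sin\pi x]$, with $\epsilon$ the cutoff. The transfer matrix along $\mathrm{Re}\,w$ is

$$\varrho=g_e^{-1}e^{-cW/12}\exp\Big[-\frac{2\pi^2}{W}\Big(L_0-\frac c{24}\Big)\Big].$$

We write $\varrho_a$ or $\varrho_b$ when the outer boundary condition must be specified. As $W\to\infty$ the vacuum dominates the closed channel, so that

$$\frac{\mathrm{Tr}[O_1\varrho^{u_1}\cdots O_k\varrho^{u_k}]}{Z(n)}\to\langle O_1\cdots O_k\rangle_n,\qquad Z(n)=g_e^{1-n}e^{\frac{cW}{12}(\frac1n-n)} . \tag{3}$$

The limit is the correlator on a half-infinite cylinder of circumference $n=\sum_j u_j$, normalized by $\langle1\rangle=g_a$ on boundary $a$. Convergence is uniform in a complex neighbourhood of any point with $\mathrm{Re}\,u_j>0$ and $n$ real. Our CFT input consists of Eq. (3), reflection positivity, the Ward identities and the convergence of the operator product expansion (OPE).

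A state $\Psi$, viewed as a map from the Hilbert space of $B$ to that of $A$, is (compare Ref. [14])

$$X_\Psi=\varrho_a^{(1-x)/2}\,\hat\Psi\,\varrho_b^{x/2},\qquad \rho_A\propto X_\Psi X_\Psi^\dagger , \tag{4}$$

where $\hat\Psi$ is the field transformed to the $w$ frame. We measure the excess entropy $\Delta S_n$ from the ground state of the $(a,a)$ strip and set $F^{(n)}_\Psi=e^{(1-n)\Delta S_n}$. For integer $n$, Eq. (3) turns $F^{(n)}_\Psi$ into the $2n$-point function of Refs. [2–4].

For a periodic chain the same formulas hold, with two regulated entangling points, the corresponding $Z(n)$, and $g_a=g_b=1$.

### 2.2 The identity tower

Let $n$ be an integer and $\Psi=L_{-m_1}\cdots L_{-m_k}|0\rangle$. The replica cylinder consists of $2n$ strips. The $j$-th is parametrized by $y=\lceil j/2\rceil+(-1)^jw(z)$ and carries a ket for even $j$ and a bra for odd $j$. Writing each generator as a contour integral, we need the correlator of $2nk$ stress tensors at points $z_I$, $I=(j,i)$.

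The map $\zeta=e^{2\pi iy/n}$ takes the cylinder to the plane. Since $e^{2\pi iw}$ is a Möbius function of $z$, the Schwarzian derivative is $\{\zeta,z\}=-2\pi^2(1-n^{-2})w'^2$. On the plane we use the formula of Hurley and Tuite [15],

$$\Big\langle\prod_IT(\zeta_I)\Big\rangle=\mathrm{per}_{c/2}M,\qquad \mathrm{per}_\beta M=\sum_\sigma\beta^{\#\text{cycles}(\sigma)}\prod_IM_{I\sigma(I)},$$

where $M_{IJ}=(\zeta_I-\zeta_J)^{-2}$, $M_{II}=0$, and $\sigma$ runs over permutations.

Each point occurs in two factors $M_{IJ}$, so its Jacobian $\zeta'^2$ can be shared between them. The Schwarzian terms can be counted as fixed points of $\sigma$. This replaces $M$ by

$$\mathcal B_{IJ}=\frac{\pi^2\,w'(z_I)w'(z_J)}{n^2\sin^2[\pi(y_I-y_J)/n]},\qquad \mathcal B_{II}=-\frac{\pi^2}{3}\Big(1-\frac1{n^2}\Big)w'(z_I)^2, \tag{5}$$

and gives

$$F^{(n)}_\Psi=\frac1{\langle\Psi|\Psi\rangle^n}\oint\prod_{j=1}^{2n}\prod_{i=1}^k\frac{dz_{ji}}{2\pi i}\,z_{ji}^{1-m_i}\;\mathrm{per}_{c/2}\,\mathcal B , \tag{6}$$

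with $1>|z_{j1}|>\dots>|z_{jk}|$. For $L_{-N}|0\rangle$ the integral is simply the Taylor coefficient of $\prod_jz_j^{N-2}$.

As a check, take $n=N=2$ and $p=\frac14\sin^2\pi x$. Each row of $\mathcal B$ has diagonal entry $-p$ and off-diagonal entries $\cos^2\frac{\pi x}2$, $\sin^2\frac{\pi x}2$ and $p$. The 24 permutations sum to

$$F^{(2)}_T=\frac{8p^2(1-p)}c+(1-4p+2p^2-8p^3+p^4)+c\,p^2(1-p)^2+\frac{c^2p^4}4,$$

which is the result of Ref. [4].

For $L_{-N}|0\rangle$ the weight $\mu$ of a fixed point follows from $\pi w'=\sum_{m\ge1}\sin(m\pi x)z^{m-1}$ and $\langle\Psi|\Psi\rangle=c(N^3-N)/12$:

$$\mu^2=\frac c{12}\Big(1-\frac1{n^2}\Big)^2\frac{(N\cos N\pi x-\cot\pi x\,\sin N\pi x)^2}{N^3-N}. \tag{7}$$

The leading large-$c$ term of $F^{(n)}$ is therefore $\mu^{2n}$. For $n=2$, $N=3$ it equals $c^2\sin^8\pi x\cos^4\pi x/64$, again as in Ref. [4].

In Appendix D we show that, for integer $n\ge2$ and $N\to\infty$, uniformly in $c\ge1/2$,

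$$F^{(n)}_{L_{-N}\mathbb I}=(\lambda_+^n+\lambda_-^n)(1+o(1)),\qquad \lambda_\pm^2-(1+\mu^2)\lambda_\pm+x(1-x)=0 . \tag{8}$$

At high level the central charge thus enters only through $c/N$. This explains the observation in Ref. [4] that the curves for small $c$ approach each other as the level grows.

### 2.3 High descendants in an arbitrary tower

We now turn to the main result. The cutoff is always removed first: $f_N\to f$ means $\lim_N\limsup_W|f_N-f|=0$. Let $n>0$ be real and $g=g_b/g_a$.

**(I)** For every $L_0$ eigenstate $\Phi$ of positive weight on the $(a,b)$ strip,

$$\Delta S_n(L_{-1}^N\Phi)\to\frac{\log[(1-x)^n+g^{1-n}x^n]}{1-n},\qquad \Delta S_1(L_{-1}^N\Phi)\to s_1(x)+x\log g . \tag{9}$$

**(II)** For every nonzero finite combination $\Phi$ of eigenstates, with open or periodic boundary conditions,

$$S_n(L_{-N}\Phi)-S_n(\Phi)\to s_n(x), \tag{10}$$

including $n=1$.

The idea is to write the excitation as a part created next to $A$ plus a part created next to $B$. Each part becomes a multiple of an isometry, and the two become orthogonal.

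**Norms.** We call the total real power $\lambda$ of $\varrho$ in an operator $Y$ its *width*, and define

$$\|Y\|=\Big(\frac{\mathrm{Tr}|Y|^{n/\lambda}}{Z(n)}\Big)^{\lambda/n}.$$

These are rescaled Schatten norms [16]. Hölder's inequality reads $\|Y_1Y_2\|\le\|Y_1\|\|Y_2\|$. The triangle inequality holds for $\lambda\le n$, and for $\lambda>n$ it holds for $\|\cdot\|^{n/\lambda}$. A state has width $1/2$, so

$$\mathrm{Tr}(XX^\dagger)^n=Z(n)\|X\|^{2n}.$$

Related norms have been used to bound relative entropies [17]. Their advantage here is that for width $n/2m$, with $m$ an integer, $\|Y\|^{2m}$ is an ordinary correlator of the form (3), whatever the value of $n$.

**Contour representation.** Fix $s$ with $0<8s<\min(x,1-x,n)$. Take $O=L_{-1}^k\Phi$ in case (I) and $O=\partial^kT$ in case (II), with $k$ so large that the weight $H$ of $O$ satisfies $H\ge n/s$.

In the $w$ frame, $O(z)$ becomes $w'^HO_z$. Here $O_z$ is $O$ plus finitely many fields of weight at most $H-1$, with coefficients polynomial in $z$. Indeed, the coefficients are constant for a quasi-primary field, and differentiation produces only polynomials because $1/w'$ is one.

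The states $O(z)|0\rangle$ and $O(z)|\Phi\rangle$ are represented by

$$\text{(I)}\quad X(z)=w'^H\varrho^{1/2-w}O_z\varrho^w,\qquad\quad
\text{(II)}\quad X(z)=w'^H\begin{cases}X_\Phi\,\varrho^{-w}O_z\varrho^w,&\mathrm{Re}\,w<x/2,\\ \varrho^{1/2-w}O_z\varrho^{w-1/2}X_\Phi,&\mathrm{Re}\,w>x/2.\end{cases}$$

In case (II) the two expressions are the same holomorphic stress-tensor insertion, in its two orderings. By Cauchy's formula, with $r=e^{-1/N}$,

$$X_N=\sqrt N(1-r^2)^H\int_0^{2\pi}\frac{d\theta}{2\pi}\,e^{-iN\theta}X(re^{i\theta})$$

is proportional to the state $L_{-1}^{N+k}\Phi$ in case (I) and $L_{-N-H}\Phi$ in case (II).

We split the circle into $\gamma_B=\{\mathrm{Re}\,w\le s/2\}$, $\gamma_A=\{\mathrm{Re}\,w\ge(1-s)/2\}$ and the remainder $\gamma_0$, whose contribution we call $X_0$. Define

$$R_{A,B}=\sqrt N\int_{\gamma_{A,B}}\frac{d\theta}{2\pi}e^{-iN\theta}P_{A,B}(z),\qquad
\begin{aligned}P_A&=[(1-r^2)w']^H\varrho^{1/2-w}O_z\varrho^{2s-1/2+w},\\ P_B&=[(1-r^2)w']^H\varrho^{2s-w}O_z\varrho^{w}.\end{aligned}$$

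Then, exactly,

$$X_N=VDU+X_0,\quad V=\begin{pmatrix}R_A&\varrho^{2s}\end{pmatrix},\quad D=\varrho^{-2s}\begin{pmatrix}X_A&0\\0&X_B\end{pmatrix}\varrho^{-2s},\quad U=\begin{pmatrix}\varrho^{2s}\\R_B\end{pmatrix}. \tag{11}$$

Here $(X_A,X_B)=(\varrho_b^{1/2},\varrho_a^{1/2})$ in case (I), and $X_A=X_B=X_\Phi$ in case (II).

**Estimates.** Define $\kappa_{A,B}$ by the leading OPE terms $O^\dagger\varrho^uO\simeq\kappa_Au^{-2H}$ and $O\varrho^uO^\dagger\simeq\kappa_Bu^{-2H}$. In Appendices A and B we prove that $\|D\|$ is bounded, that $\|X_\Phi\|$ is bounded away from zero, and that

$$\|X_0\|,\quad\|\varrho^{2s}R_A\|,\quad\|R_B\varrho^{2s}\|=O(N^{-1/2}), \tag{12}$$

$$\|R_A^\dagger R_A-C\kappa_Ax\,\varrho^{4s}\|\to0,\qquad\|R_BR_B^\dagger-C\kappa_B(1-x)\varrho^{4s}\|\to0, \tag{13}$$

with $C=4^He^{-2}/\Gamma(2H)$.

**Limiting spectrum.** By Eqs. (12) and (13), $V^\dagger V$ and $UU^\dagger$ converge in norm to diagonal matrices whose entries are multiples of $\varrho^{4s}$. Their square roots converge too, by the inequality $\|Y_1^{1/2}-Y_2^{1/2}\|\le\|Y_1-Y_2\|^{1/2}$ for positive operators [18].

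By polar decomposition, $VDU$ has the same nonzero singular values as $(V^\dagger V)^{1/2}D\,(UU^\dagger)^{1/2}$. Hölder's inequality shows that this product converges in norm to

$$X_\infty=\sqrt C\;\mathrm{diag}\big(\sqrt{\kappa_Ax}\,X_A,\ \sqrt{\kappa_B(1-x)}\,X_B\big). \tag{14}$$

Hence $\|X_N\|-\|X_\infty\|\to0$. The same statement at $n=1$ fixes the normalization of the state; we choose $s$ and $H$ to suit both indices.

In case (II), $\kappa_A=\kappa_B>0$, and Eq. (10) follows for $n\neq1$.

In case (I), take $z$ real. Then $\mathrm{Tr}X(z)X(z)^\dagger$ tends to a multiple of the squared Hilbert norm of $e^{zL_{-1}}|O\rangle$. This is an even function of $z$. Decomposing $O$ into mutually orthogonal derivatives of quasi-primaries shows that it grows as $(1-z^2)^{-2H}$ with a positive coefficient. By the OPE and Eq. (2), the coefficient is $g_a\kappa_B$ at $z\to-1$ and $g_b\kappa_A$ at $z\to1$. Therefore $g_a\kappa_B=g_b\kappa_A>0$, and

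$$X_\infty X_\infty^\dagger\ \propto\ x\,\frac{\varrho_b}{g_b}\ \oplus\ (1-x)\,\frac{\varrho_a}{g_a}. \tag{15}$$

Together with Eq. (3), this gives Eq. (9) for $n\ne1$.

At $n=1$ norm convergence is not sufficient, because the entropies themselves diverge with $W$. Appendix C proves that $S_1(X_N)-S_1(X_\infty)\to0$ nonetheless, which completes the derivation.

Equation (15) has a simple meaning. With probability $x$ the excitation lies in $A$ and carries the change of boundary condition with it, so the cut sees the $(b,b)$ vacuum. Otherwise the cut sees the $(a,a)$ vacuum. The term $\log g$ is a stationary counterpart of the quantum dimension that appears after local operator quenches [19].

Since $\Phi$ in Eq. (10) is arbitrary, the results can be iterated. For $L_{-N_k}\cdots L_{-N_1}L_{-1}^{N_0}\Phi$, with the limits taken in the order $N_k,\dots,N_0$, the excess entropy tends to the value (9) plus $k\,s_n(x)$.

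## 3. $c=1/2$ minimal theory and the Ising chain

On the lattice, our order of limits corresponds to taking $L\to\infty$ before $N\to\infty$. A convenient signature of Eq. (9) is that the curves for all $n$ have a common maximum:

$$x_*=\frac g{1+g},\qquad\Delta S_n(x_*)=\log(1+g).$$

In the Ising chain $g_\pm=1/\sqrt2$ and $g_F=1$. For the boundary conditions $++$, $+-$ and $FF$, the limit (9) is the qubit formula. For $+F$,

$$F^{(n)}_{L_{-1}^N\sigma}\to(1-x)^n+2^{(1-n)/2}x^n,\qquad x_*=2-\sqrt2 .$$

At $n=2$ the relative weight $1/\sqrt2$ can be checked against the identity block of four $\sigma$ fields. With its power-law prefactor removed, that block is $[(1+\sqrt{1-\chi})/2]^{1/2}$, where $\chi$ is the cross-ratio. It equals $1$ and $1/\sqrt2$ in the two OPE limits.

## 4. $c=4/5$ minimal theory and the three-state Potts chain

With the left spin fixed, one has $g=1$, $(1+\sqrt5)/2$ and $\sqrt3$ for a fixed, mixed and free right edge, respectively [20]. For the weight-$1/8$ field $\vartheta$ of the fixed–free chain,

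$$\Delta S_1(L_{-1}^N\vartheta)\to s_1(x)+\tfrac x2\log3 .$$

No conformal block of the interacting theory is needed.

Entanglement continues to separate degenerate states at high level. With two different fixed spins, the ground state $\psi$ has $F^{(2)}_\psi=(5+\cos2\pi x)/6$ [4]. Therefore

$$F^{(2)}_{L_{-1}^N\psi}\to1-2x+2x^2,\qquad F^{(2)}_{L_{-N}\psi}\to(1-2x+2x^2)\,\frac{5+\cos2\pi x}6,$$

although the two states have equal energy.

## 5. Compactified free boson and the XX chain

For equal boundary conditions and $\Phi=J=i\partial\varphi$, Eq. (9) gives

$$F^{(n)}_{\partial^NJ}\to x^n+(1-x)^n .$$

The replica correlators of $J$ are the same in the open and periodic geometries. The case $n=2$ is thus the limit conjectured in Eq. (4.10) of Ref. [11].

For a Dirichlet left edge and a Neumann right edge, in the conventions of Ref. [4], $g=1/\sqrt2$. The common maximum then moves to $x_*=\sqrt2-1$.

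## 6. Conclusions and outlook

We have obtained the integer-$n$ entropies of the identity tower in closed form. We have also found the high-level limit of all Rényi entropies, and of the von Neumann entropy, for two families of descendants in every tower. The limit for $L_{-1}^N\Phi$ depends on the theory only through $g_b/g_a$.

We do not have a closed form for non-integer $n$ at finite level, nor the rate of convergence in Eqs. (9) and (10). The iterated formula requires widely separated modes, so it does not describe typical descendants, which contain many comparable ones. We have performed no lattice computations; the common maximum at $x_*$ would be a natural first test.

## Appendix A. Norm estimates

The symbol $\lesssim$ denotes a bound on $\limsup_W$, with a constant independent of $N$ and of the integration variables.

**Convexity.** For $p,q\ge0$,

$$\|\varrho^pY\varrho^q\|^2=\|\varrho^pY\varrho^{2q}Y^\dagger\varrho^p\|\le\|\varrho^{2p}Y\varrho^{2q}Y^\dagger\|\le\|\varrho^{2p}Y\varrho^{2q}\|\,\|Y\| .$$

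The first inequality is Weyl's [16], since the two operators have the same eigenvalues and the first is positive. Hence $\log\|\varrho^{\lambda p}Y\varrho^{\lambda q}\|$ is convex in $\lambda$.

**One field.** Let $p_0\le p\le1$ and $0<q\le1$, and choose an integer $m$ with $n/2m<p_0$. For $q\le n/4m$, the quantity $\|\varrho^{n/2m-q}O_z\varrho^q\|^{2m}$ is a Euclidean correlator of $m$ separated pairs, each of size $2q$. The OPE bounds it by a multiple of $q^{-2mH}$. Hölder's inequality supplies the remaining powers of $\varrho$, so

$$\|\varrho^pO_z\varrho^q\|,\ \|\varrho^qO_z\varrho^p\|\lesssim q^{-H}. \tag{A.1}$$

Imaginary parts of $p$ and $q$ contribute only unitary factors. Applied to $\hat\Phi$, this bounds $\|D\|$.

Moreover, the convex function $\log\|\varrho^{\lambda(1-x)/2}\hat\Phi\varrho^{\lambda x/2}\|$ is bounded above at each $\lambda>0$. It is bounded below at $\lambda=n$, where the squared norm is a positive two-point function. It is therefore bounded below at $\lambda=1$, which gives the lower bound on $\|X_\Phi\|$.

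**Stress tensors.** On the cylinder, the Ward identity replaces $T(y)$ by a constant plus Virasoro generators acting on the other insertions $y_j$. The coefficients are $\cot[\pi(y-y_j)/n]$ and its derivatives. By induction, a correlator of derivatives of $T$ with fixed other fields stays bounded as long as all points remain a fixed distance apart, however large their imaginary parts are. We call this the Ward bound.

**Two fields.** Put

$$Y_\sigma(u)=\varrho^{\sigma-u/2}O_z\varrho^uO_{\tilde z}^\dagger\varrho^{\sigma-u/2}-\kappa_Bu^{-2H}\varrho^{2\sigma},$$

with $0<\mathrm{Re}\,u\le s$ and $|u|$ bounded. Equation (A.1) gives $\|Y_{3s/4}\|\lesssim(\mathrm{Re}\,u)^{-2H}$.

At $\sigma=n/4$ the norm is of Hilbert–Schmidt type. By Eq. (3), it tends to a constant times the Hilbert norm of the state prepared on half of the cylinder. This identification extends to complex $u$ because both inner products are holomorphic in the ket variable and antiholomorphic in the bra variable.

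The map $y\mapsto\tan(\pi y/n)$ takes the half cylinder to the unit disk and the two insertions to $\pm\xi$, with $\xi=\tan(\pi u/2n)$. In our range, $\xi$ stays in a compact subset of the disk and $|\xi|\asymp|u|$. The state is a finite sum, with bounded coefficients holomorphic in $\xi$, of terms

$$O_i(\xi)O_j^\dagger(-\xi)|0\rangle=\xi^{-H_i-H_j}\sum_E\xi^E|v_E\rangle ,$$

where $|v_E\rangle$ has weight $E$. The sum is orthogonal and converges for $0<\xi<1$, hence for all $|\xi|<1$. Only the vacuum has $E=0$, and its leading contribution is the term subtracted in $Y_\sigma$. Thus $\|Y_{n/4}\|\lesssim|u|^{\delta-2H}$, where $\delta>0$ is the smaller of $1$ and the lowest nonzero weight.

Convexity in $\sigma$ now gives, with $\eta=s/(n-3s)$,

$$\|Y_s(u)\|\lesssim(\mathrm{Re}\,u)^{-2H}\Big(\frac{\mathrm{Re}\,u}{|u|}\Big)^{2H\eta}|u|^{\delta\eta}. \tag{A.2}$$

Our choice of $H$ ensures $H\eta\ge1$.

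## Appendix B. Proof of Eqs. (12) and (13)

Let $\varepsilon(z)=(1-r^2)|w'(z)|$. By Eq. (2), $\varepsilon$ is comparable to the distance of $w$ from the edges of the strip. By Eq. (1), $\varepsilon\lesssim(1+N\min_\pm|\theta\mp\pi x|)^{-1}$, with angles taken modulo $2\pi$. Consequently

$$\int\varepsilon^Hd\theta\lesssim1/N. \tag{B.1}$$

**Equation (12).** In each of the three operators, the field $O_z$ is flanked by powers of $\varrho$ that are bounded below. The integrand is then $\lesssim\varepsilon^H$ by Eq. (A.1), and Eq. (B.1) gives the claim.

The one exception occurs for $X_0$ in case (II), when $\mathrm{Re}\,w$ is close to $x/2$. There we keep $O_z$ and $\hat\Phi$ together in one factor of width $n/2m$. Since $|\mathrm{Im}\,w|\to\infty$ on $\gamma_0$, the Ward bound controls its norm.

For $n<1/2$, we first cut $\gamma_0$ into a bounded number of pieces on which $\mathrm{Re}\,w$ varies little. Removing the common factors leaves integrands of width less than $n$, to which the triangle inequality applies.

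**Equation (13).** For $z,\tilde z\in\gamma_B$, set $u=w(z)+\overline{w(\tilde z)}$ and $v=[w(z)-\overline{w(\tilde z)}]/2$. Then

$$P_B(z)P_B(\tilde z)^\dagger=(1-r^2)^{2H}w'(z)^H\,\overline{w'(\tilde z)^H}\,\big[\kappa_Bu^{-2H}\varrho^{4s}+\varrho^{s-v}Y_s(u)\varrho^{s+v}\big].$$

For bounded $|u|$, Eq. (2) gives $\mathrm{Re}\,u\asymp\varepsilon\asymp|w'|/N$ and $|u|\ge|w(z)-w(\tilde z)|\gtrsim|w'||\theta-\tilde\theta|$. Hence, by Eq. (A.2),

$$\frac{\mathrm{Re}\,u}{|u|}\lesssim\frac1{1+N|\theta-\tilde\theta|},\qquad\|P_B(z)P_B(\tilde z)^\dagger\|\lesssim\frac1{(1+N|\theta-\tilde\theta|)^2}. \tag{B.2}$$

Let $R_j$ be the part of $R_B$ with $j\le\mathrm{Im}\,w<j+1$. Its angular support has measure $O(e^{-2\pi|j|})$, so Eq. (B.2) yields

$$\|R_j\|^2=\|R_jR_j^\dagger\|\lesssim e^{-2\pi|j|}.$$

The region $|\mathrm{Im}\,w|>\Lambda$ therefore contributes $O(e^{-\pi\Lambda})$ to $R_B$, uniformly in $N$.

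In the remaining region put $\tilde\theta=\theta-y/N$. Since $zw'=-|w'|$ on the arc $B$, we have $u\simeq|w'|(2-iy)/N$ at fixed $\theta$ and $y$. The term containing $Y_s$ is $O(|u|^{\delta\eta})$, so

$$P_B(z)P_B(\tilde z)^\dagger\to\kappa_B(1-iy/2)^{-2H}\varrho^{4s}.$$

Equation (B.2) allows dominated convergence. Letting $N\to\infty$ and then $\Lambda\to\infty$, we find

$$R_BR_B^\dagger\to\kappa_B\,\varrho^{4s}\int_B\frac{d\theta}{2\pi}\int_{-\infty}^\infty\frac{dy}{2\pi}\frac{e^{-iy}}{(1-iy/2)^{2H}}=C\kappa_B(1-x)\varrho^{4s}.$$

The proof for $R_A^\dagger R_A$ is the mirror image under $w\to1/2-w$.

## Appendix C. The von Neumann entropy

Set $n=1$, and normalize $X_N$ and $X_\infty$ to unit norm. For complex $|t|<s/4$ define

$$X_N(t)=V\varrho^tDU+\varrho^tX_0,\qquad X_\infty(t)=\varrho^tX_\infty .$$

These have width $1/2+\mathrm{Re}\,t$, and the preceding estimates apply unchanged. Both norms are uniformly bounded, and $\|X_N(t)\|-\|X_\infty(t)\|\to0$ for real $t$. With a dot denoting $\partial_t$ at $t=0$, let

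$$\mathcal D_N=S_1(X_N)+\mathrm{Re}\,\mathrm{Tr}X_N^\dagger\dot X_N,$$

and define $\mathcal D_\infty$ likewise. We show that $\mathcal D_N-\mathcal D_\infty\to0$, and then that the trace terms also agree in the limit.

**Step 1: expansion of the limiting norm.** Let $\rho=X_\infty X_\infty^\dagger$ and $Q(t)=\mathrm{Tr}\rho^{1-t}\varrho^t$. Then $Q'(0)=\mathcal D_\infty$ and $|Q(t)|\le Q(\mathrm{Re}\,t)$. Hölder's inequality gives $Q(t)\le(\mathrm{Tr}\varrho)^t$ for $t>0$, and $Q(2t)\le\|X_\infty(t)\|^2$ for $t<0$. Thus $Q$ is holomorphic and bounded near zero, uniformly in $W$.

We also have

$$\|X_\infty(t)\|\le\begin{cases}Q(2t)^{1/2},&t>0,\\ Q\big(2t/(1+2t)\big)^{1/2+t},&t<0.\end{cases}$$

The first line is Hölder's inequality. The second is the Araki–Lieb–Thirring inequality $\mathrm{Tr}(Y_1Y_2Y_1)^\beta\le\mathrm{Tr}\,Y_1^\beta Y_2^\beta Y_1^\beta$, valid for positive operators and $\beta\ge1$ [21], with $\beta=1/(1+2t)$. Cauchy's estimate for $Q$ then gives, for both signs of $t$,

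$$\|X_\infty(t)\|\le1+t\mathcal D_\infty+O(t^2).$$

**Step 2: comparison.** Write the polar decomposition $X_N=\Omega|X_N|$, and set

$$G(t)=\mathrm{Tr}\big[|X_N|^{1-2t}\Omega^\dagger X_N(t)\big].$$

This function is holomorphic, with $G(0)=1$ and $\mathrm{Re}\,G'(0)=\mathcal D_N$. Hölder's inequality gives $|G(t)|\le\|X_N(t)\|$, so $G$ is uniformly bounded. For real $t$ of either sign it follows that

$$t(\mathcal D_N-\mathcal D_\infty)\le O(t^2)+\|X_N(t)\|-\|X_\infty(t)\|,$$

with a constant independent of $N$ and $W$. Taking $W\to\infty$, $N\to\infty$ and finally $t\to0^\pm$ gives $\mathcal D_N-\mathcal D_\infty\to0$.

**Step 3: the trace terms.** Let

$$E_N(t)=\lim_{W\to\infty}\frac{\mathrm{Tr}X_N^\dagger X_N(t)}{Z(1+t)} .$$

By Eq. (3), $E_N'(0)=\lim_W[\mathrm{Tr}X_N^\dagger\dot X_N-Z'(1)]$, and likewise for $E_\infty$. Up to terms containing $X_0$, the numerator is $\mathrm{Tr}[D^\dagger(V^\dagger V)\varrho^tD(UU^\dagger)]$. Equations (12) and (13) remain valid at index $1+t$, where still $H\eta\ge1$. They give $E_N(t)\to E_\infty(t)$ for real $t$.

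Now $E_N(t)$ is a double contour integral of a correlator on the cylinder of circumference $1+t$. In case (I) that correlator is a finite sum of derivatives of powers of $\sin[\pi u/(1+t)]$, where $u$ is the separation of the two fields $O$. In case (II) it is given by the Ward identity. In both cases it is holomorphic for $|t|<s/4$.

The two fields $O$ can approach each other only when both lie on $\gamma_A$ or both on $\gamma_B$, and their separation $u$ is then independent of $t$. The correlator is $\lesssim1+|u|^{-2H}$ in these cases and bounded otherwise. Equations (B.1) and (B.2) give

$$|E_N(t)|\lesssim N\Big(\int\varepsilon^Hd\theta\Big)^2+N\iint\frac{d\theta\,d\tilde\theta}{(1+N|\theta-\tilde\theta|)^2}\lesssim1 .$$

By Vitali's theorem, $E_N'(0)\to E_\infty'(0)$. Combined with Step 2, this proves $S_1(X_N)-S_1(X_\infty)\to0$. The entropy of the direct sum (14) then gives Eqs. (9) and (10) at $n=1$.

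## Appendix D. Proof of Eq. (8)

Take all contours in Eq. (6) at $|z|=e^{-1/N}$, where $\int|w'|^2d\theta\lesssim N$. Inspection of Eq. (5) shows that, for $i\ne j$,

$$\mathcal B_{ij}=\frac{\chi_{ij}}{(1-z_iz_j)^2}+O\big(|w'(z_i)w'(z_j)|\big).$$

Here $\chi_{ij}=0$ unless the strips $i$ and $j$ are adjacent. It is the indicator function of $\mathrm{Re}[w(z_i)+w(z_j)]<1/2$ if they are glued along $B$, and of the opposite inequality if they are glued along $A$. We have used that $(1-z_iz_j)^{-2}$ is the kernel (5) at $n=1$.

As an integral operator on the circle, $\mathcal B_{ij}$ has operator norm $O(N)$ and Hilbert–Schmidt norm $O(N^{3/2})$. The error term has Hilbert–Schmidt norm $O(N)$. A cycle of length $l\ge2$ therefore integrates to $O(N^{l+1})$, and its normalized weight is $O((cN)^{1-l/2})$. This vanishes for $l\ge3$.

For $l=2$ only adjacent pairs survive. Without $\chi_{ij}$, the leading kernel would give weight exactly $1$. Its integral concentrates at $z_j=\bar z_i+O(1/N)$, where $\chi_{ij}$ selects the arc $B$ or $A$. The weights thus tend to $1-x$ and $x$.

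It follows that $F^{(n)}$ is a polynomial in $\mu$ whose coefficients converge, uniformly in $c\ge1/2$, to those of the monomer–dimer partition function on a ring of $2n$ sites. Monomers have weight $\mu$, and dimers alternate between $x$ and $1-x$. That partition function is

$$\mathrm{Tr}\left[\begin{pmatrix}\mu&x\\1&0\end{pmatrix}\begin{pmatrix}\mu&1-x\\1&0\end{pmatrix}\right]^n=\lambda_+^n+\lambda_-^n .$$

It is bounded below by a positive multiple of $1+\mu^{2n}$, so the relative error vanishes uniformly.
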